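\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Real algebraic geometry for PI rings]{Real algebraic geometry for rings with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Krivine-Stengle Stellens\"atze from matrices over commutative rings to all rings with involution that satisfy a polynomial identity. The products of the constraints are replaced by finitely many universal noncommutative polynomials, and no traces are adjoined. For algebras that are finite over their centers the certificates keep their classical form. In general a commutator has to be added. Iterating the resulting certificate gives a complete description of the positive elements which is the same for all PI algebras.
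\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an affine (i.e.\ finitely generated) $\RR$-algebra with involution, let $A_h$ be the set of its symmetric elements and let $G=\{g_1,\ldots,g_m\}\subseteq A_h$. The basic closed set $K_G(\RR)$ consists of all finite-dimensional $*$-representations $\pi$ of $A$ with
$$\pi(g_1)\succeq0,\ \ldots,\ \pi(g_m)\succeq0.$$
A \textit{quadratic module} is a set $T\subseteq A_h$ such that $1\in T$, $T+T\subseteq T$ and $a^*Ta\subseteq T$ for all $a\in A$. The smallest one, $\Sigma$, consists of the sums of hermitian squares. Cimpri\v c \cite{c} proved the following matrix version of the theorem of Krivine \cite{kr} and Stengle \cite{st}.

\begin{citethm}\label{thmA}
Let $A=M_n(\RR[x_1,\ldots,x_d])$. Let $T$ be the smallest quadratic module which contains $G$ and meets the center in a multiplicatively closed set. For $f\in A_h$:
\begin{enumerate}
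\item $K_G(\RR)=\emptyset$ iff $-1\in T$.
\item $f\succ0$ on $K_G(\RR)$ iff $fb\in1+T$ for some central $b\in T$.
\item $f\succeq0$ on $K_G(\RR)$ iff $fb=bf\in f^{2l}+T$ for some $b\in T$, $l\ge1$.
\item $f=0$ on $K_G(\RR)$ iff $-f^{2l}\in T$ for some $l\ge1$.
\end{enumerate}
\end{citethm}

He also proved an abstract version for $M_n(R)$ with $R$ commutative. Other special classes of algebras have been treated too. Procesi and Schacher \cite{ps} solved Hilbert's 17th problem for central simple algebras, with traces of hermitian squares as weights; see also \cite{ku,au}. Savchuk and Schm\"udgen \cite{ss} considered cyclic algebras and crossed products. The closest result to ours is the Krivine-Stengle theorem of Klep, \v Spenko and Vol\v ci\v c \cite{ksv} for the trace ring of generic real matrices, whose certificates use the traces available in that ring. Schm\"udgen \cite[Sections 3.1 and 4.2]{sch} proposed the study of $*$-subalgebras of matrix rings and pointed out that a suitable general notion of preordering was missing.

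We treat all algebras with a polynomial identity (PI algebras). They need not have matrix units or a trace, and their center can be $\RR$. We say that a PI algebra has \textit{degree at most $n$} if its prime factor rings are orders in central simple algebras of degree at most $n$. Such an $n$ always exists. Write $[f,A]=\{fy-yf\mid y\in A\}$.

\begin{citethm}\label{thmB}
For all $d,m,n$ there is a finite set $\Phi$ of symmetric noncommutative $*$-polynomials over $\QQ$ with the following property. Let $A$ be a PI $\RR$-algebra with involution, of degree at most $n$, generated by $a_1,\ldots,a_d$ and their adjoints. Let $G=\{g_1,\ldots,g_m\}\subseteq A_h$ and let $T$ be the quadratic module generated by $\Phi(a_1,\ldots,a_d;g_1,\ldots,g_m)$. For $f\in A_h$:
\begin{enumerate}
\item $K_G(\RR)=\emptyset$ iff $-1\in T$.
\item $f\succ0$ on $K_G(\RR)$ iff $fb+bf\in1+T$ for some $b\in\Sigma$.
\item $f\succeq0$ on $K_G(\RR)$ iff $fb+bf\in f^{2l}+T+[f,A]$ for some $b\in\Sigma$, $l\ge1$.
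\item $f=0$ on $K_G(\RR)$ iff $-f^{2l}\in T+[f,A]$ for some $l\ge1$.
\end{enumerate}
If $A$ is a finite module over a central subalgebra $R\subseteq A_h$, then $[f,A]$ can be omitted, and $b$ can be taken in $\sum R^2$ in (2) and in $\sum R[f]^2$ in (3).
\end{citethm}

In Section \ref{sec2} we define preorderings in arbitrary PI rings. We prove Theorem \ref{thmB} for every preordering with the same points as $G$, and also in an abstract form without finiteness assumptions. Cimpri\v c's preorderings satisfy our definition, so Theorem \ref{thmA} and its abstract version are special cases. The theorem also applies to noncommutative polynomials on matrices of a fixed size, where it gives certificates without traces.

The two obvious ways to simplify the result both fail. Closure under products of commuting elements, which is the notion of preordering in \cite{ss}, does not even give (1); see Example \ref{extorus}. The commutators cannot be dropped for preorderings in general; see Example \ref{excomm}. On the other hand, we can dispense with $\Phi$ and $n$ altogether if we allow the certificate to be used repeatedly.

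\begin{citethm}\label{thmC}
Let $A$ be an affine PI $\RR$-algebra with involution and $G\subseteq A_h$ a finite set. Then $f\in A_h$ satisfies $f\succeq0$ on $K_G(\RR)$ iff there are $f_1,\ldots,f_q=f$ in $A_h$ such that, for every $i$,
$$f_ib_i+b_if_i\in f_i^{2l_i}+T_i+[f_i,A]\quad\text{for some } b_i\in T_i,\ l_i\ge1,$$
where $T_i$ is the quadratic module generated by $G,f_1,\ldots,f_{i-1}$.
\end{citethm}

The proofs have two main steps. Section \ref{sec3} shows that a certificate exists in $A$ as soon as one exists at every prime ideal. Section \ref{sec4} shows that an inequality for $r\times r$ matrices which involves traces extends, up to a central factor and an odd power, to a trace-free inequality for matrices of all sizes up to $n$. Theorem \ref{thmB} is deduced in Section \ref{sec5} and Theorem \ref{thmC} in Section \ref{sec6}. The exponents in $\Phi$ come from the \L ojasiewicz inequality, and we give no degree bounds.

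\section{Quadratic modules and preorderings}\label{sec2}

From now on $A$ is a unital PI $\QQ$-algebra with involution, not necessarily affine. We use two facts from PI theory \cite[Chapter 1]{row}.

First, for a prime ideal $\p$, inverting the nonzero central elements of $A/\p$ gives a central simple algebra $A(\p)$. Its degree, called the \textit{degree of $\p$}, is bounded by an integer $n$ independent of $\p$.

Second, for every $r$ there is a multilinear polynomial $\gamma_r$ over $\QQ$, alternating in its first $r^2$ variables, which is nonzero and scalar-valued on $r\times r$ matrices. By alternation it vanishes on smaller matrices, and on $r\times r$ matrices it satisfies
\begin{align}
r\tr(a)\,\gamma_r(t_1,t_2,\ldots)&=\sum_{i\le r^2}\gamma_r(\ldots,t_{i-1},at_i,t_{i+1},\ldots),\label{absorb}\\
\gamma_r(t_1,t_2,\ldots)\,a&=\sum_{i\le r^2}\gamma_r(\ldots,t_{i-1},a,t_{i+1},\ldots)\,t_i.\label{cramer}
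\end{align}

A \textit{point} of $A$ is a unital $*$-homomorphism $\pi\colon A\to M_r(\kappa(\sqrt{-1}))$, where $\kappa$ is a real closed field. Every point is an orthogonal sum of irreducible ones. The image of an irreducible point spans the matrix algebra, so its kernel is prime and $r\le n$. For $G\subseteq A_h$ let $K_G$ be the class of points at which all elements of $G$ are positive semidefinite.

A quadratic module $T$ is \textit{proper} if $-1\notin T$; otherwise $T=A_h$. It is \textit{saturated} if it contains every symmetric element which is positive semidefinite on $K_T$.

The next lemma is known. Its proof uses a trick from \cite{bw}.

\begin{lem}\label{bound}
If $x$ is integral over a commutative $\QQ$-algebra $R$, then $\mu\pm x\in\sum R[x]^2$ for some $\mu\in1+\sum R^2$.
\end{lem}

\begin{proof}
Write $x^e=\sum_{i<e}r_ix^i$ with $e\ge2$. Put $y=x^2$, $q=\sum_{i<e}y^i$, $\lambda=1+\sum r_i^2$ and $\nu=\sum_{i<e}\lambda^i$. By Lagrange's identity,
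$$(\lambda-y)q=1+(\lambda-1)q-y^e$$
is a sum of squares. Since $\nu-q$ is $\lambda-y$ times a sum of squares, $\nu^2-q^2=2q(\nu-q)+(\nu-q)^2$ is a sum of squares. So are $q^2-x^2$ and $1+x^2\pm x$. Take $\mu=1+\nu^2$.
\end{proof}

\begin{lem}\label{fitting}
Let $B$ be a finite-dimensional $k$-algebra with a $k$-linear involution, $T$ a quadratic module in $B$ and $f\in B_h$. There are $l\ge1$ and $\mu\in1+\sum k^2$ such that:
\begin{enumerate}
\item if $f\in T+[f,B]$, then $\mu f^{2l+1}\in f^{2l}+T+[f,B]$;
\item $\mu f-1\succeq0$ at every point at which $f\succ0$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $l$ we have $f^{2l}=f^{2l+1}g$ with $g\in k[f]$. Choose $\mu$ with $\mu-g\in\sum k[f]^2$. Both claims follow from $\mu f^{2l+1}-f^{2l}=f^{2l+1}(\mu-g)$.
\end{proof}

Let $\p$ be a prime ideal with $\p^*=\p$, briefly a \textit{$*$-prime}. Write $B=A(\p)$, let $Z$ be its center, $k=Z\cap B_h$, and let $\tr$ be the reduced trace. A quadratic module $T$ of $A$ generates a quadratic module $T(\p)$ of $B$. It consists of the fractions $t/z^2$, where $t\in T$ and $z$ is a nonzero symmetric central element of $A/\p$.

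We say that $T$ is a \textit{preordering at $\p$} if $T(\p)\cap k$ is closed under multiplication and contains $\tr(t)$ for all $t\in T(\p)$. We call $T$ a \textit{preordering} if this holds at every $*$-prime.

\begin{ex}\label{exmat}
Let $A=M_n(R)$ with $R$ commutative, and let $T$ be a preordering in the sense of \cite{c}. This means that the upper left entries $t_{11}$ of the elements $t\in T$ form a multiplicatively closed set. We have $A(\p)=M_n(k)$. Conjugating by matrix units shows that $T(\p)\cap k$ consists of the fractions $t_{11}/z^2$ and contains all diagonal entries of elements of $T(\p)$. So $T$ is a preordering in our sense. Up to unitary equivalence, the irreducible points of $A$ are the entrywise extensions of the homomorphisms $R\to\kappa$, as in \cite{c}.
\end{ex}

Let $\tau\colon B\to k$ be the trace of the regular representation of $B=A(\p)$ over $k$. On $B_h$ it is a positive integer multiple of $\tr$, and $\tau(x^*y)$ is a nondegenerate symmetric bilinear form. Suppose that an ordering $P$ of $k$ contains all $\tau(x^*x)$, and let $\kappa$ be its real closure. Then the form is positive definite on $B\otimes_k\kappa$, and left multiplication defines a point $\pi_P$ of $B$. For $a\in B_h$,
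\begin{equation}\label{piP}
\pi_P(a)\succeq0\iff\tau(x^*ax)\in P\ \text{ for all }x\in B.
\end{equation}

The following result is essentially due to Procesi and Schacher \cite{ps}.

\begin{prop}\label{simple}
If $T$ is a preordering at $\p$, then $T(\p)$ is saturated.
\end{prop}

\begin{proof}
We may assume that $T(\p)$ is proper. By Artin's theorem, the preordering $T(\p)\cap k$ of the field $k$ is the intersection of the orderings $P$ which contain it. By \eqref{piP}, every such $P$ gives a point $\pi_P\in K_{T(\p)}$. Hence, if $f\succeq0$ on $K_{T(\p)}$, then $\tau(x^*fx)\in T(\p)\cap k$ for all $x$.

Choose a $k$-basis $(e_i)$ of $B$ which is orthogonal for $\tau(x^*fy)$, and let $(y_i)$ be the dual basis for $\tau(x^*y)$. Then $fe_i=\tau(e_i^*fe_i)y_i$. Also $\sum e_iy_i^*=1$, because $\tau(a\sum e_iy_i^*)=\sum\tau(y_i^*ae_i)=\tau(a)$ for all $a$. Therefore $f=\sum\tau(e_i^*fe_i)\,y_iy_i^*\in T(\p)$.
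\end{proof}

We call a $*$-homomorphism $A\to B$ a \textit{fibre} if the following holds: $B$ is semisimple and finite-dimensional over a central field $k\subseteq B_h$, and every element of $B$ has the form $a/s$, with $a,s$ in the image of $A$ and $s\in k^\times$. Split $B$ into minimal $*$-invariant factors; its quadratic modules split accordingly. If a factor consists of two simple algebras exchanged by the involution, then $x=(1,-1)$ satisfies $x^*x=-1$ in it. Every other factor is $A(\p)$ for a $*$-prime $\p$. In particular, \textit{a preordering generates a saturated quadratic module in every fibre}.

\begin{ex}\label{extorus}
Let $\zeta\in\CC$ be a primitive cube root of unity. Let $A$ be the complex $*$-algebra generated by invertible symmetric elements $a,s$ with $sa=\zeta as$. It is finite over $\RR[a^{\pm3},s^{\pm3}]$. We claim that $A$ has no points, although it has a proper quadratic module closed under products of commuting elements.
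\end{ex}

\begin{proof}
At an irreducible point, the invertible hermitian matrix $\pi(a)$ would be similar to a nonreal multiple of itself. So there are no points.

Put $\omega=\zeta^2$ and $m_{(i,j)}=\omega^{ij}a^is^j$. These elements form a $\CC$-basis of $A$, they are symmetric, and $m_vm_w=\omega^{\langle v,w\rangle}m_{v+w}$ for an alternating form on $\ZZ^2$. As in the usual construction of Baer orderings, order $\ZZ^2$ lexicographically and let $T$ consist of $0$ and the symmetric elements with positive leading coefficient. Since $m_vm_wm_v=m_{2v+w}$, this is a proper quadratic module. If two nonzero elements of $T$ commute, their product is symmetric. Its leading coefficient is then real, and it is a positive multiple of a power of $\omega$. Hence it is positive.
\end{proof}

\section{Prime ideals}\label{sec3}

Fix quadratic modules $T,U$ in $A$, an element $f\in A_h$ and $h\in\{1,f\}$. Put
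$$\N=T-\{fb+bf\mid b\in U\}+([h,A]\cap A_h).$$
This is a convex cone over $\QQ$. It is stable under $x\mapsto hxh$ and under multiplication by $c^*c$ for central $c$. For a $*$-homomorphism $A\to B$, define $\N(B)$ in the same way from the quadratic modules generated by $T$ and $U$ in $B$. If the homomorphism is onto, then $\N(B)$ is the image of $\N$.

\begin{prop}\label{localglobal}
Suppose that for every $*$-prime $\p$ we have $-h^{2l}\in\N(A(\p))$ for some $l\ge1$. Then $-h^{2l}\in\N$ for some $l\ge1$.
\end{prop}

\begin{proof}
Suppose not. By Zorn's lemma there is a $*$-ideal $J$ which is maximal subject to $-h^{2l}\notin\N+J$ for all $l\ge1$. Passing to $A/J$, we may assume:
\begin{itemize}
\item[($*$)] every nonzero $*$-ideal contains a symmetric $v$ such that $v-h^{2e}\in\N$ for some $e\ge1$.
\end{itemize}

We first show that $A$ is semiprime. Otherwise it has a nonzero $*$-ideal of square zero, and we take $v$ and $e$ as in ($*$). Since $v^2=0$,
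$$2h^e(v-h^{2e})h^e+(h^{2e}-v)^2=-h^{4e}+(2h^evh^e-h^{2e}v-vh^{2e}).$$
The left side lies in $\N$, and the last bracket lies in $[h,A]\cap A_h$. So $-h^{4e}\in\N$, a contradiction.

Thus $A$ is a subdirect product of prime rings and its center $C$ is reduced. Let $r$ be the largest degree of a prime ideal. Then $\gamma_r$ is nonzero and central on $A$, and \eqref{cramer} holds in $A$. Hence there are $0\ne z\in C$ and finitely many $a_i\in A$ with
$$zA\subseteq\textstyle\sum_iCa_i.$$
Adding the $a_i^*$ to the list and replacing $z$ by $z+z^*$, or by $z^2$ if $z+z^*=0$, we may assume that $z\in C_0:=C\cap A_h$.

Choose a minimal prime $\m$ of $C_0$ with $z\notin\m$. Then $k=(C_0)_\m$ is a field. In the reduced ring $C_\m$ a nonzero skew element has its square in $k^\times$, so $\dim_kC_\m\le2$. Hence $B=A_\m$ is finite-dimensional over $k$. It is also semiprime. Indeed, if $x\in A$ and $xBx=0$, then some $s\in C_0\setminus\m$ kills all $xa_ix$, so $(szx)A(szx)=0$ and $szx=0$. Thus $A\to B$ is a fibre. Applying the hypothesis to its factors, we get $-h^{2l}\in\N(B)$ for some $l$.

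Put $w=1+\sum a_i^*a_i$. By Lemma \ref{bound}, $\mu-w$ is a sum of squares in $k[w]$ for some $\mu\in\sum k^2$. So $-h^lwh^l\in\N(B)$. Clearing denominators, we find $s\in C_0\setminus\m$ with
$$-s^2h^lwh^l\in\N.$$
Apply ($*$) to the nonzero $*$-ideal $s^2zA$. The resulting element has the form $v=s^2\sum c_ia_i$ with $c_i\in C$. With $\rho=\sum c_i^*c_i$ we have
$$s^2(1+\rho)w-2v=s^2\Bigl(1+\rho\sum a_i^*a_i+\sum(c_i^*-a_i)^*(c_i^*-a_i)\Bigr)\in\Sigma.$$
It follows that $-h^lvh^l\in\N$. Adding $h^l(v-h^{2e})h^l\in\N$ gives $-h^{2l+2e}\in\N$, a contradiction.
\end{proof}

\section{Universal generators}\label{sec4}

Fix $d,m,n$ and let $\F=\QQ\langle x_1,x_1^*,\ldots,x_d,x_d^*,y_1,\ldots,y_m\rangle$ with $y_i^*=y_i$. A \textit{trace polynomial} is a $\QQ$-linear combination of expressions $\tr(w_1)\cdots\tr(w_q)w_0$, where the $w_i$ are words. We set $\tr(w)^*=\tr(w^*)$.

An identity \textit{on $M_r$} means an identity valid when arbitrary $r\times r$ matrices are substituted independently for all letters. Such identities hold in central simple algebras of degree $r$. Transposition shows that they are preserved by $*$. Let $\K_r$ be the closed semialgebraic set of tuples $(X;Y)$ of complex $r\times r$ matrices with all $Y_i\succeq0$; here $x_i^*$ is evaluated as $X_i^*$.

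Let $W$ be the set of words of length at most $n^2$. For $r\le n$ put
$$u_r=\sum_{\mathbf w}\gamma_r(\mathbf w)^*\gamma_r(\mathbf w)\in\F,$$
where $\mathbf w$ runs over all tuples of words from $W$. On $\K_r$ this is a nonnegative scalar. By Burnside's theorem it vanishes exactly at the reducible tuples.

By repeated use of \eqref{absorb}, for every trace polynomial $\psi$ there is $[\psi]_r\in\F$ with
$$[\psi]_r=u_r\psi\ \text{ on }M_r,\qquad[\psi]_r=0\ \text{ on }M_s\text{ for }s<r.$$
If $\psi$ is symmetric, we choose $[\psi]_r$ symmetric. Finally, put $\nu=1+\sum\tr(x_i^*x_i)+\sum\tr(y_i^2)$.

\begin{lem}\label{loj}
Let $\psi,\delta$ be symmetric trace polynomials. Suppose that $\delta$ is a nonnegative scalar on $\K_r$ and that $\psi\succeq0$ at its zeros in $\K_r$. Then $\psi^N+M\nu^M\delta\succeq0$ on $\K_r$ for some positive integers $N,M$ with $N$ odd.
\end{lem}

\begin{proof}
The function $\lambda=\max(0,-\lambda_{\min}(\psi))$ on $\K_r$ is continuous and semialgebraic, and it vanishes where $\delta$ does. By the \L ojasiewicz inequality \cite[2.6.6]{bcr}, $\lambda^N=\chi\delta$ for some $N$ and some continuous semialgebraic $\chi$. Multiplying by $\lambda$ if necessary, we make $N$ odd. A continuous semialgebraic function on a closed set has polynomial growth \cite[2.6.2]{bcr}, so $\chi\le M\nu^M$ for some $M$.
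\end{proof}

\begin{lem}\label{lift}
Let $r\le n$, and let $\psi$ be a symmetric trace polynomial with $\psi\succeq0$ on $\K_r$. There are a symmetric $\phi\in\F$ and an odd $N$ such that:
\begin{enumerate}
\item $\phi\succeq0$ on $\K_s$ for all $s\le n$;
\item $\phi=(u_r\psi)^N$ on $M_r$, and $\phi=0$ on $M_s$ for $s<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\phi_r=[\psi]_r$. Suppose that $r<s\le n$ and that $\phi_{s-1}\succeq0$ on $\K_1,\ldots,\K_{s-1}$. A tuple in $\K_s$ at which $u_s$ vanishes is an orthogonal sum of smaller tuples, so $\phi_{s-1}\succeq0$ there. By Lemma \ref{loj} there are $M$ and an odd $N_s$ such that
$$\phi_s=\phi_{s-1}^{N_s}+[M\nu^M]_s$$
is positive semidefinite on $\K_s$. On smaller matrices $\phi_s=\phi_{s-1}^{N_s}$. Take $\phi=\phi_n$.
\end{proof}

By Tarski's principle, (1) holds over every real closed field. So if $A$ has degree at most $n$, then $\phi(a;g)\succeq0$ on $K_{\{g_1,\ldots,g_m\}}$ for all $a\in A^d$ and $g\in A_h^m$.

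We can now define $\Phi$. For $y\in\{1,y_1,\ldots,y_m\}$ consider the matrix
$$H_y=\bigl(\tr(w^*yw')\bigr)_{w,w'\in W}.$$
Let $\Pi$ be the finite set of all products of distinct coefficients of the polynomials $\det(t+H_y)$, including the empty product. The $H_y$ are positive semidefinite on every $\K_r$, so the elements of $\Pi$ are nonnegative there. Let $\Phi$ consist of $y_1,\ldots,y_m$ and of one polynomial $\phi$ from Lemma \ref{lift} for each $r\le n$ and each $\psi\in\Pi$.

\begin{prop}\label{generators}
Let $A$ have degree at most $n$ and be generated by its center, $a_1,\ldots,a_d$ and their adjoints. Let $G=\{g_1,\ldots,g_m\}\subseteq A_h$. Then the quadratic module $T$ generated by $\Phi(a;g)$ is a preordering, and $K_T=K_G$.
\end{prop}

\begin{proof}
The equality $K_T=K_G$ is clear from the above. Let $\p$ be a $*$-prime of degree $r$. We may assume that $T(\p)$ is proper. Evaluate trace polynomials at $(a;g)$ in $B=A(\p)$.

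The words in $W$ span $B$ over $Z$. So $u_r$ is a sum of terms $z^*z$, with $z\in Z$ not all zero. Since $T(\p)$ is proper, $u_r\ne0$, and then $u_r^{-1}$ is also such a sum. For $\psi\in\Pi$ we have $\psi\in k$ and $(u_r\psi)^N\in T(\p)$ with $N$ odd, hence $\psi\in T(\p)$. Therefore the sums of elements $z^*z\psi$, with $z\in Z$ and $\psi\in\Pi$, form a proper preordering $T_0$ of $k$, and $T_0\subseteq T(\p)$.

Let $P\supseteq T_0$ be an ordering of $k$, with real closure $\kappa$. Since $P$ contains all $z^*z$, the field $Z$ embeds in $\kappa(\sqrt{-1})$ compatibly with the involutions. The matrices $H_y$ become hermitian, and $\det(t+H_y)$ has nonnegative coefficients. So they are positive semidefinite. This means that $\tau(x^*x)$ and all $\tau(x^*g_ix)$ lie in $P$ for every $x\in B$. By \eqref{piP}, $\pi_P$ is defined and restricts to a point in $K_G=K_T$. Hence $\tr(t)\in P$ for all $t\in T(\p)$.

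As $P$ was arbitrary, $\tr(T(\p))\subseteq T_0$. In particular $T(\p)\cap k=T_0$, and $T$ is a preordering at $\p$.
\end{proof}

\section{Stellens\"atze}\label{sec5}

\begin{thm}[Abstract Stellens\"atze]\label{abstract}
Let $T$ be a preordering in $A$ and let $f\in A_h$.
\begin{enumerate}
\item $K_T=\emptyset$ iff $-1\in T$.
\item $f\succ0$ on $K_T$ iff $fb+bf\in1+T$ for some $b\in\Sigma$.
\item $f\succeq0$ on $K_T$ iff $fb+bf\in f^{2l}+T+[f,A]$ for some $b\in\Sigma$, $l\ge1$.
\item $f=0$ on $K_T$ iff $-f^{2l}\in T+[f,A]$ for some $l\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi\in K_T$ and let $v$ be a unit eigenvector of $\pi(f)$ with eigenvalue $\xi$. The functional $a\mapsto\langle\pi(a)v,v\rangle$ vanishes on $[f,A]$. So the certificate in (3) gives $2\xi\langle\pi(b)v,v\rangle\ge\xi^{2l}$, whence $\xi\ge0$. This argument works for every $b\in T$ and every quadratic module $T$. The other ``if'' parts are proved in the same way.

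For the converses we use Proposition \ref{localglobal} with $U=\Sigma$. Points in $K_{T(\p)}$ restrict to points in $K_T$, and $T(\p)$ is saturated by Proposition \ref{simple}. If $f\succ0$ on $K_T$, then $\mu f-1\in T(\p)$ by Lemma \ref{fitting}(2). This is the local hypothesis for $h=1$, and (2) follows. If $f\succeq0$ on $K_T$, then $f\in T(\p)$, and Lemma \ref{fitting}(1) gives the local hypothesis for $h=f$. This proves (3).

Assertion (1) is (2) for $f=0$. For (4), apply (3) to $-f^2$, and note that $[f^2,A]\subseteq[f,A]$ and $f^2b+bf^2\in2fbf+[f,A]$.
\end{proof}

Now suppose that $A$ is a finite module over a central $\QQ$-subalgebra $R\subseteq A_h$.

\begin{lem}\label{strict}
Let $T$ be a preordering in $A$ and let $\m$ be a prime ideal of $R$ whose residue field $k$ is formally real. Let $T_B$ be the quadratic module generated by $T$ in $B=A\otimes_Rk$. If $p\in A_h$ and $p\succ0$ on $K_{T_B}$, then
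$$\sigma_1p-\sigma_2+t\in T\quad\text{for some }\sigma_1,\sigma_2\in\textstyle\sum R^2\setminus\m,\ t\in\m.$$
\end{lem}

\begin{proof}
The map $A\to B/\rad B$ is a fibre. By Lemma \ref{fitting}(2), $\mu p-1\in T_B+\rad B$ for some $\mu\in1+\sum k^2$. For a symmetric nilpotent $x$, the binomial series shows that $1+2x$ is the square of a symmetric element. Hence $2\mu p-1\in T_B$. Clearing denominators gives
$$\sigma p-2s^2-v\in T,$$
where $\sigma\in\sum R^2\setminus\m$, $s\in R\setminus\m$ and $v=\sum t_ia_i$ with $t_i\in\m$, $a_i\in A_h$.

By Lemma \ref{bound}, $\lambda-\sum a_i^2\in\Sigma$ for some $\lambda\in1+\sum R^2$. Note that $\lambda\notin\m$. Multiply the displayed element by $2\lambda s^2$ and add
$$\sum(\lambda t_i+s^2a_i)^2+s^4\Bigl(\lambda-\sum a_i^2\Bigr)\in\Sigma.$$
The result is $2\lambda s^2\sigma p-3\lambda s^4+\lambda^2\sum t_i^2\in T$.
\end{proof}

\begin{thm}\label{finite}
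Let $A$ be finite over $R$ as above. For a quadratic module $T$ the following are equivalent:
\begin{enumerate}
\item $T$ is a preordering.
\item Whenever $f\in A_h$ and $f\succeq0$ on $K_T$, we have $fb\in f^{2l}+T$ for some $b\in\sum R[f]^2$ and $l\ge1$.
\end{enumerate}
In this case, $f\succ0$ on $K_T$ iff $fb\in1+T$ for some $b\in\sum R^2$, and $f=0$ on $K_T$ iff $-f^{2l}\in T$ for some $l\ge1$.
\end{thm}

\begin{proof}
In a commutative $\QQ$-algebra, every proper quadratic module lies in a maximal one $S$, and $S\cap-S$ is a prime ideal \cite[Section 5.1]{pd}. Hence it maps into a proper quadratic module of some residue field.

Assume (1). Let $f\succeq0$ on $K_T$, and suppose that $f$ has no certificate as in (2). Then $T\cap R[f]$ and $-f$ generate a proper quadratic module in $R[f][1/f]$. So there are a residue field $E$ of $R[f]$ in which $f\ne0$, and a proper quadratic module $S$ of $E$ which contains $-f$ and the image of $T\cap R[f]$. Let $\m$ be the kernel of $R\to E$. Its residue field $k$ is formally real, and $E$ is finite over $k$.

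By Lemma \ref{bound}, $\sigma/s^2+1/f\in\sum E^2$ for some $\sigma\in\sum R^2$ and $s\in R\setminus\m$. Multiplying by $-s^2f$, we see that $p=\sigma f+s^2$ satisfies $-p\in S$. On the other hand $p\succ0$ on $K_{T_B}$, so Lemma \ref{strict} gives $\sigma_1p-\sigma_2\in S$. Thus $-\sigma_2\in S$, where $\sigma_2$ is a nonzero sum of squares in $E$. This contradicts the properness of $S$ and proves (2). Applying (2) to $-f^2$ gives the assertion about $f=0$.

Next let $f\succ0$ on $K_T$. We must show that the quadratic module $(T-f\sum R^2)\cap R$ of $R$ contains $-1$. If not, it maps into a proper quadratic module of the residue field of some prime $\m$. By Lemma \ref{strict} it contains $t-\sigma_2$, which gives the same contradiction. The ``if'' parts of the last two assertions follow from Theorem \ref{abstract}.

Finally assume (2), and let $T(\p)$ be proper. Let $\alpha\in k^\times$ be the trace of an element of $T(\p)$, or the product of two elements of $T(\p)\cap k$. Apply Proposition \ref{generators} to a finite set $G\subseteq T$ which contains the numerators of these elements. It shows that some $z^2\alpha$, with $z\in k^\times$, is the image of an element $f$ with $f\succeq0$ on $K_T$. Take $b$ from (2). Its image is a sum of squares in $k$, and it is nonzero because $-f^{2l}\notin T(\p)$. Since $fb\in T$, we obtain $\alpha\in T(\p)$.
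\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $T$ be any preordering with $K_T=K_G$, for instance the one in Proposition \ref{generators}. By Theorems \ref{abstract} and \ref{finite}, it suffices to show that each of the four conditions on $K_G(\RR)$ implies the same condition on $K_G$.

If a condition fails on $K_G$, it fails at an irreducible point, say of size $r$ over $\kappa$. There $\RR$ acts by scalars, so we may regard $\kappa$ as an extension of $\RR$. By Hilbert's basis theorem, the relations of $A$ amount to finitely many real polynomial equations on tuples of $r\times r$ matrices. By Tarski's principle the condition also fails at a point of $K_G(\RR)$.
\end{proof}

\begin{rem}
Rings which do not contain $\QQ$ are handled by passing to $A\otimes\QQ$ and multiplying the certificate by a positive integer $N$. Indeed, $Nf^{2l}\in f^{2l}+\Sigma$. With Example \ref{exmat}, this recovers the abstract Stellens\"atze of \cite{c} for every commutative ring.
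\end{rem}

\begin{ex}\label{excomm}
Let $A=\RR\langle f,v\rangle/(v)^2$, with $f,v$ symmetric. It satisfies the identity $[x_1,x_2][x_3,x_4]=0$. Let $T$ be generated by $v-f^2$. We claim that $T$ is a preordering and $f=0$ on $K_T$, but that $fb+bf\notin f^{2l}+T$ for all $b\in\Sigma$ and $l\ge1$. So the commutators are needed in both (3) and (4) of Theorem \ref{abstract}.
\end{ex}

\begin{proof}
Every prime ideal contains $v$. So each $A(\p)$ is a field, in which $T(\p)$ is generated by the single element $-f^2$. This gives the first two claims.

Write $A=\RR[f]\oplus(v)$, and identify $(v)$ with $\RR[s,t]$ by $f^ivf^j\mapsto s^it^j$. Suppose that
$$fb+bf=f^{2l}+\sum x_i^*(v-f^2)x_i+\sum y_i^*y_i,\qquad b=\sum z_i^*z_i.$$
Let $p_i,q_i,r_i\in\RR[f]$ be the first components of $x_i,y_i,z_i$. Then
$$f^2\sum p_i^2=f^{2l}+\sum q_i^2-2f\sum r_i^2.$$
Let $e$ be the least order of the $p_i$ at $0$. Letting $f\to0^-$, we see that $e$ is finite and that $f^{e+1}$ divides all $q_i$ and $r_i$. Comparing the components in $(v)$ now shows that $\sum p_i(s)p_i(t)$ lies in the ideal $(s^{e+1},t^{e+1})$. But its coefficient at $s^et^e$ is positive.
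\end{proof}

\section{Saturated quadratic modules}\label{sec6}

\begin{thm}\label{complete}
A quadratic module $T$ in $A$ is saturated iff it contains every $f\in A_h$ such that $fb+bf\in f^{2l}+T+[f,A]$ for some $b\in T$ and $l\ge1$.
\end{thm}

We need some notation for the proof. A $*$-prime $\p$ of degree $r$ has \textit{type} $(r,j)$, where $j=r/2$ if the involution of $B=A(\p)$ is symplectic, and $j=r$ otherwise. We order the types lexicographically. Put
$$\Delta_j(c)=\det\bigl(\tr c^{\alpha+\beta}\bigr)_{0\le\alpha,\beta<j}.$$
This vanishes if $c$ has fewer than $j$ distinct eigenvalues, and it is nonzero if $c$ has exactly $j$. For a hermitian matrix it is nonnegative, and it is positive iff there are at least $j$ distinct eigenvalues.

Let $\p$ have type $(r,j)$. The following facts are checked by splitting $B$; see \cite[\S2]{kmrt} for the split forms. Every $c\in B_h$ has at most $j$ distinct eigenvalues, and some have exactly $j$. We call the latter \textit{regular}. For regular $c$, the algebra $L=k[c]$ is a product of fields, has dimension $j$, and is the set of symmetric elements commuting with $c$. The orthogonal projection $\E_c\colon B\to L$ for the form $\tau(xy)$ is $L$-linear on both sides. It satisfies $\E_c(x^*)=\E_c(x)$, and $a-\E_c(a)\in[c,B]$ for $a\in B_h$. If $c'\in L$ is also regular, then $k[c']=L$ and $[c',B]=[c,B]$.

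By Cramer's rule there is a trace polynomial $E(c,a)$ with the following values. It is $0$ if $\Delta_j(c)=0$. Otherwise it is $\Delta_j(c)^2$ times the projection of $a$ onto the span of $1,c,\ldots,c^{j-1}$ for the form $\tr(xy)$. Thus $E(c,a)=\Delta_j(c)^2\E_c(a)$ for regular $c$ and $a\in B_h$. For a hermitian matrix $c$ with $\Delta_{j+1}(c)=0$ and for $a\succeq0$, it is a nonnegative combination of the spectral projections of $c$.

\begin{proof}[Proof of Theorem \ref{complete}]
The ``only if'' part was noted in the proof of Theorem \ref{abstract}. Conversely, let $T$ have the stated closure property. By Theorem \ref{abstract}(3), it suffices to show that $T$ is a preordering. By downward induction, assume this at all $*$-primes of type greater than $(r,j)$. Let $\p$ have type $(r,j)$, with $T(\p)$ proper, and let $c\in B_h$ be regular. Choose $a_2,\ldots,a_d\in A$ which generate $B$ over $Z$.

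In $\F$ put $\mathbf c=x_1+x_1^*$, and let $\psi$ be either $E(\mathbf c,y_1)$ or $E(\mathbf c,y_1)E(\mathbf c,y_2)$. Apply Lemma \ref{loj} with $\delta=\Delta_{j+1}(\mathbf c)$, and then Lemma \ref{lift}. We obtain $\phi\in\F$ and odd integers $N,N'$ such that:
\begin{itemize}
\item $\phi\succeq0$ on $\K_1,\ldots,\K_n$;
\item every value of $\phi$ in $A$ vanishes at the $*$-primes of type less than $(r,j)$;
\item $\phi=u_r^{N'}\psi^N$ at the $*$-primes of type $(r,j)$.
\end{itemize}

We will evaluate at $x_1=c/2$, at $x_i=a_i$ for $i\ge2$, and at elements $y_i$ of $T(\p)$. To do so, we first multiply $c$ and the $y_i$ by nonzero squares from $k$ and lift them to $A_h$ and to $T$, respectively. By homogeneity, this changes $\psi$ at $\p$ only by a nonzero square from $k$. As in Proposition \ref{generators}, $u_r\ne0$ at $\p$.

The elements $f\in A_h$ constructed below are values of $\phi$ or of $\theta\phi\theta$ with $\theta$ symmetric. They are positive semidefinite on $K_T$, so they lie in $T(\q)$ for $\q$ of greater type, by Proposition \ref{simple}. They vanish at $\q$ of smaller type. By Lemma \ref{fitting}(1), the local hypothesis of Proposition \ref{localglobal}, with $U=T$ and $h=f$, holds at all these $\q$. To conclude that $f\in T$, we therefore only have to check it at those $\q$ of type $(r,j)$ at which $f\ne0$.

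\smallskip
\textit{Step 1: $\E_c(a)\in T(\p)$ for all $a\in T(\p)$.} Take $\psi=E(\mathbf c,y_1)$ and $\theta=[\Delta_j(\psi^N)]_r$. Let $f$ be the value of $\theta\phi\theta$ at $y_1=a$. At $\q$ of type $(r,j)$ we have
$$f=\Delta_j(\psi^N)^2\,u_r^{N'+2}\,\psi^N.$$
If $f\ne0$ there, then $c$ is regular in $A(\q)$, and $f$ is a regular polynomial in $c$. So $[f,A(\q)]=[c,A(\q)]$. Since $\psi\in T(\q)+[c,A(\q)]$ and $N$ is odd, we get $f\in T(\q)+[f,A(\q)]$. Lemma \ref{fitting}(1) gives the local hypothesis, so $f\in T$. This proves the claim when $\E_c(a)^N$ is regular.

In general, choose $q\in\QQ$ such that $y=(c+q)^2$ has regular $N$-th power, and put $x=\E_c(a)$. For all but finitely many $\varepsilon\in k$, the $N$-th power of $\E_c(a+\varepsilon^2y)=x+\varepsilon^2y$ is regular. For these $\varepsilon$ we have $x+\varepsilon^2y\in T(\p)$.

Now work in a field factor of $L$ in which $x\ne0$. By Lemma \ref{bound}, $\mu+y/x$ is a sum of squares for some $\mu\in\sum k^2$. If $\varepsilon^{-1}=\mu+i$ with $i$ a large integer, then $1+\varepsilon^2y/x$ is a nonzero sum of squares, and its product with $x$ lies in $T(\p)$. Hence each component of $x$ lies in $T(\p)$, and so does $x$.

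Since $\p$ and $c$ were arbitrary, we have shown that $E(c,a)\in T(\q)$ for all $\q$ of type $(r,j)$, all $c\in A_h$ and all $a\in T$.

\smallskip
\textit{Step 2: $T(\p)\cap L$ is closed under multiplication.} Take $\psi=E_1E_2$, where $E_i=E(\mathbf c,y_i)$. Let $f$ be the value of $\phi$ at two given elements $y_1,y_2$ of $T(\p)\cap L$. Consider $\q$ of type $(r,j)$ at which $f\ne0$. There $E_1,E_2\in T(\q)$ by Step 1, and
$$f=E_1v,\qquad v=u_r^{N'}E_1^{N-1}E_2^N\in T(\q).$$
So $fE_1=E_1vE_1\in T(\q)$. By Lemma \ref{bound}, there is a sum $\mu$ of central symmetric squares such that $\mu-v$ is a sum of squares of polynomials in $v$. Then
$$f\cdot\mu E_1-f^2=fE_1(\mu-v)\in T(\q).$$
This is the local hypothesis, with $b=\mu E_1/2$. Thus $f\in T$, and at $\p$ we obtain $y_1y_2\in T(\p)$.

\smallskip
\textit{Step 3: $\tr(a)\in T(\p)$ for all $a\in T(\p)$.} Let $e$ be a primitive idempotent of $L$. Then $Be$ is a right vector space over the field $Le$, and $\E_c(x^*y)$ is a nondegenerate symmetric bilinear form on it. Let $(v_i)$ be an orthogonal basis. The $Le$-trace of left multiplication by $a$ on $Be$ is
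$$\sum_i\E_c(v_i^*av_i)\,\E_c(v_i^*v_i)^{-1},$$
which lies in $T(\p)$ by Steps 1 and 2. After extending scalars from $Le$ to its algebraic closure, $Be$ becomes a nonzero left ideal of the split algebra. So this trace is a positive integer multiple of $\tr(a)e$. Summing over $e$ gives $\tr(a)\in T(\p)$.

By Steps 2 and 3, $T$ is a preordering at $\p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $T$ be the set of last terms of the sequences described in the theorem. Sequences can be concatenated, and every $t\in T_i$ can be appended to $f_1,\ldots,f_{i-1}$, with $b_i=t$ and $l_i=1$. So $T$ is a quadratic module which contains $G$ and has the closure property of Theorem \ref{complete}. By induction along a sequence, its elements are positive semidefinite on $K_G$. Hence $K_T=K_G$, and $T$ is saturated. As in the proof of Theorem \ref{thmB}, positivity on $K_G$ and on $K_G(\RR)$ are equivalent.
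\end{proof}

\begin{thebibliography}{99}

\bibitem{au} V. Astier, T. Unger, Positive cones on algebras with involution, Adv. Math. 361 (2020), 106954.

\bibitem{bw} R. Berr, T. W\"ormann, Positive polynomials on compact sets, Manuscripta Math. 104 (2001), 135--143.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{c} J. Cimpri\v c, Real algebraic geometry for matrices over commutative rings, J. Algebra 359 (2012), 89--103.

\bibitem{ksv} I. Klep, \v S. \v Spenko, J. Vol\v ci\v c, Positive trace polynomials and the universal Procesi-Schacher conjecture, Proc. London Math. Soc. 117 (2018), 1101--1134.

\bibitem{ku} I. Klep, T. Unger, The Procesi-Schacher conjecture and Hilbert's 17th problem for algebras with involution, J. Algebra 324 (2010), 256--268.

\bibitem{kmrt} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, The Book of Involutions, Amer. Math. Soc., 1998.

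\bibitem{kr} J.-L. Krivine, Anneaux pr\'eordonn\'es, J. Analyse Math. 12 (1964), 307--326.

\bibitem{pd} A. Prestel, C. N. Delzell, Positive Polynomials, Springer, 2001.

\bibitem{ps} C. Procesi, M. Schacher, A non-commutative real Nullstellensatz and Hilbert's 17th problem, Ann. of Math. 104 (1976), 395--406.

\bibitem{row} L. H. Rowen, Polynomial Identities in Ring Theory, Academic Press, 1980.

\bibitem{ss} Y. Savchuk, K. Schm\"udgen, Positivstellens\"atze for algebras of matrices, Linear Algebra Appl. 436 (2012), 758--788.

\bibitem{sch} K. Schm\"udgen, Noncommutative real algebraic geometry: some basic concepts and first ideas, in: Emerging Applications of Algebraic Geometry, Springer, 2009, 325--350.

\bibitem{st} G. Stengle, A Nullstellensatz and a Positivstellensatz in semialgebraic geometry, Math. Ann. 207 (1974), 87--97.

\end{thebibliography}

\end{document}
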